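\documentclass[a4paper,UKenglish]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newcommand{\pspace}{\textsc{PSPACE}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\prog}{\mathsf{Prog}}
\newcommand{\weak}{\mathsf{Prog}^{\circ}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\RVal}{\mathsf{RVal}}
\newcommand{\Buf}{\mathsf{Buf}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\View}{\mathsf{View}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\arw}{\mathsf{arw}}
\newcommand{\initconf}{\gamma_{\mathsf{init}}}
\newcommand{\qfinal}{q_{\mathit{final}}}
\newcommand{\Relord}{\mathsf{Rl}_{\leq n}}
\newcommand{\cbreach}{\ensuremath{\mathsf{CB}(k)\text{-}\mathtt{Reach}[\D,\Relord]}}

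\title{Context Bounded Verification under TSO with an Infinite Data Domain: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider concurrent programs that run under total store ordering (TSO), store natural or real numbers, and compare them by order and gap tests.
Abdulla, Atig, Furbach and Garg showed that control state reachability for these programs is \pspace\ complete when the number $k$ of contexts is bounded.

We give a short, self-contained proof of this theorem.
It rests on one operation: merging two adjacent entries of a store buffer into a single entry.
Merging never makes a new state reachable, and by the pigeonhole principle every buffer with $k+2$ entries admits a merge that keeps the target reachable.
It is therefore enough to execute the program, merging when a buffer grows too long and renaming the data values to keep them small.
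\end{abstract}

\section{Introduction}

The simplest model of shared memory is Sequential Consistency (SC), in which a write becomes visible to all threads at once.
Processors offer less than this.
Under Total Store Ordering (TSO), the model of the x86 architecture \cite{SSONM10}, a write first waits in a FIFO \emph{store buffer} that belongs to its thread, and reaches the memory later.
The buffers are unbounded, so even a program over a finite data domain can have infinitely many configurations.

Data are a second source of infinity.
A protocol that hands out increasing tickets, for example, needs infinitely many values, although it only copies and compares them.
Abdulla, Atig, Furbach and Garg \cite{AAFG24} studied the two sources together.
They showed that control state reachability is undecidable in general, and then restricted attention to runs made of $k$ \emph{contexts}, in each of which a single thread moves.
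Their main theorem says that this restricted problem is \pspace\ complete.
That theorem is the subject of the present paper. We do not revisit the undecidability result, which is independent of it.

The upper bound in \cite{AAFG24} passes through two abstract machines.
The first guesses the schedule and, for each write, the context in which it will reach the memory. It replaces the buffers by tables of these guesses and by copies of each variable for every context and every thread.
Its correctness proof postpones all memory updates to the ends of contexts.
Updates cannot be postponed past an atomic operation, so two modified atomic operations are introduced and shown to be equivalent to the original one.
The second machine records the order of the variables. Its runs are lifted back by an induction that repeatedly stretches the run built so far.

Our proof works directly on TSO configurations.
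We allow two adjacent buffer entries to be \emph{merged}, so that they reach the memory together.
This only removes behaviours.
Moreover, an entry leaves its buffer in one of the $k$ contexts or never, so among $k+2$ entries two neighbours have the same fate.
Merging these two is harmless: it delays at most one update, over an interval in which no other thread moves.
The buffer is nonempty throughout that interval, so no atomic operation occurs in it.
We thus need no guessed schedule, no tables and no modified operations.

For the data, we drop the gaps from the tests and pass to a dense domain, where values can be renamed in any order preserving way.
One rescaling of the finished run restores all gaps.
The resulting algorithm is a loop of three instructions: rename, take a step, merge.

\section{Related Work}

The closest work is \cite{AAFG24}, from which we take the model, the theorem, and the insight that gaps can be ignored because they can be enlarged.
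Its buffer abstraction refines that of Atig, Bouajjani and Parlato \cite{ABP11}, to whom we owe the idea that only the last update of each variable in a context matters to other threads.
Context bounding itself is due to Qadeer and Rehof \cite{QR05}.
Without such a bound, reachability under TSO is non-primitive recursive already for finite data \cite{ABBM10}.

Combining buffered writes is familiar from hardware design.
In particular, Ros and Kaxiras \cite{RK18} coalesce stores into groups that become visible atomically, which preserves TSO.
This is the principle behind Lemma~\ref{lem:merge}(a).
What we add is the pigeonhole argument of Lemma~\ref{lem:merge}(b), which turns merging into an exact decision procedure.
To our knowledge, it has not been used for this purpose before.

Our treatment of data uses standard tools.
Reasoning up to order isomorphism is the usual approach to registers over dense orders; see \cite{DD07,ST11}, and see \cite{BP14} for \pspace\ bounds on sequential systems with gap constraints.
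Storing tape cells in registers is likewise the usual way to prove \pspace\ hardness of register automata \cite{DL09}.
We prove everything we need from this area.
The only external result we use is Savitch's theorem \cite{Sav70}: a problem solvable in nondeterministic polynomial space is in \pspace.

\section{Total Store Order (TSO)}\label{sec:tso}

The data domain $\D$ is $\N$ or $\Reals$.
The set $\Relord$ consists of the relations $=$, $\neq$, $<$, $\leq$ and, for all $n\in\N$, the gap relations $<_n$ and $\leq_n$.
Here $d<_n e$ means $d+n<e$, and $d\leq_n e$ means $d+n\leq e$.

\paragraph*{Programs}
A program $\prog$ has a finite set $\T$ of threads and a finite set $\X$ of shared variables.
Each thread is a finite automaton with an initial state and finitely many private registers. We write $\R$ for the set of all registers.
Every transition of a thread carries one of the six operations in Figure~\ref{fig:tso}, where $r_1,r_2$ are registers of that thread, $x\in\X$ and $\mathsf{rl}\in\Relord$.

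\paragraph*{TSO Semantics}
An \emph{entry} is a partial function from $\X$ to $\D$.
The entry $[x\mapsto d]$, defined only at $x$, represents a write of $d$ to $x$.
For entries $u$ and $v$, let $u\cdot v$ be the entry that agrees with $v$ where $v$ is defined and with $u$ elsewhere.
This product is associative.

A configuration $\gamma=\langle\St,\RVal,\Buf,\Mem\rangle$ consists of a state $\St(t)$ for each thread, a valuation $\RVal:\R\to\D$, a finite sequence $\Buf(t)$ of entries for each thread, and a memory $\Mem:\X\to\D$.
If $\Buf(t)=u_1\ldots u_\ell$, oldest entry first, then the \emph{view} of $t$ is
\[
\View(t)=\Mem\cdot u_1\cdot\ldots\cdot u_\ell .
\]
So $\View(t)(x)$ is the newest value for $x$ in the buffer of $t$ if there is one, and $\Mem(x)$ otherwise.
A \emph{step} of $t$ either follows a transition from $\St(t)$ and executes its operation, or is an \emph{update}; see Figure~\ref{fig:tso}.
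A \emph{run} is a finite sequence of consecutive steps.

\begin{figure}[tb]
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lll}
\hline
Step of $t$ & Condition & Effect\\
\hline
$r_1:=r_2$ & & $\RVal(r_1)\leftarrow\RVal(r_2)$\\
$r_1:=\circledast$ & & $\RVal(r_1)\leftarrow$ any $d\in\D$\\
$\mathsf{rl}(r_1,r_2)$ & $\mathsf{rl}(\RVal(r_1),\RVal(r_2))$ & \\
$\mathsf{rd}(x,r_1)$ & & $\RVal(r_1)\leftarrow\View(t)(x)$\\
$\mathsf{wt}(x,r_1)$ & & append $[x\mapsto\RVal(r_1)]$ to $\Buf(t)$\\
$\arw(x,r_1,r_2)$ & $\Buf(t)=\epsilon$, $\Mem(x)=\RVal(r_1)$ & $\Mem(x)\leftarrow\RVal(r_2)$\\
\hline
update & $\Buf(t)=u\,w$ for an entry $u$ & $\Mem\leftarrow\Mem\cdot u$, $\Buf(t)\leftarrow w$\\
\hline
\end{tabular}
\caption{The steps of a thread under TSO.}
\label{fig:tso}
\end{figure}

In the initial configuration $\initconf$, each thread is in its initial state, all buffers are empty and all values are $0$.
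A run from $\initconf$ contains only entries of the form $[x\mapsto d]$, and on these the rules are the usual TSO rules used in \cite{AAFG24}.
Larger entries arise only in our proof.

\paragraph*{The Reachability Problem}
We are given $\prog$ and a state $\qfinal$ of one of its threads.
A configuration is \emph{final} if this thread is in $\qfinal$.
The question is whether some run leads from $\initconf$ to a final configuration.

\section{An Example of Merging}\label{sec:example}

Suppose that the memory holds $(x,y)=(0,0)$ and that the buffer of $t$ is
\[
[x\mapsto1]\;[y\mapsto1]\;[x\mapsto2].
\]
As the buffer drains, the memory passes through $(1,0)$, $(1,1)$ and $(2,1)$.
We cannot shorten the buffer by discarding the overwritten entry $[x\mapsto1]$, since another thread could then observe $(0,1)$.
We can, however, replace the last two entries by their product $[x\mapsto2,\,y\mapsto1]$.
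This hides $(1,1)$ and creates nothing new.
Another thread could have observed $(1,1)$ only if a context ended between the two updates, and a context bound limits how often that happens.

\section{Context Bounded Analysis}\label{sec:cb}

A \emph{context} is a possibly empty sequence of steps, updates included, that all belong to one thread.
The problem \cbreach\ asks whether a final configuration is reachable by a run that splits into $k$ contexts.
As in the algorithm of \cite{AAFG24}, space is measured as a polynomial in $k$. That is, $k\geq 1$ is either fixed or given in unary.
The gap constants may be given in binary.

We build the bound into the semantics.
From now on, a configuration also records an \emph{active} thread and a context number $j\in\{0,\ldots,k\}$.
In $\initconf$ we have $j=0$ and no thread is active.
Only the active thread takes steps.
There is one more kind of step, the \emph{switch}: if $j<k$, it increments $j$ and makes an arbitrary thread active.

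For any configuration $\gamma$, reachable or not, let the \emph{distance} $\dist(\gamma)$ be the length of a shortest run from $\gamma$ to a final configuration, or $\infty$ if there is none.
Our problem is to decide whether $\dist(\initconf)<\infty$.

\subsection{Lower-bound}

Fix a language in \pspace\ and a deterministic one-tape Turing machine $M$ for it, with tape alphabet $\Sigma$.
On a given input, $M$ stays within cells $1,\ldots,p$, where $p$ is polynomial in the input length.
Let $a_1\ldots a_p$ be the initial tape.

We construct a single thread with a register $c_a$ for each $a\in\Sigma$ and a register $r_i$ for each cell.
Its main states are the pairs $(s,i)$ of a state of $M$ and a head position.
The thread first executes $c_a:=\circledast$ for all $a$, tests $c_a\neq c_b$ for all $a\neq b$, executes $r_i:=c_{a_i}$ for all $i$, and enters $(s_0,1)$, where $s_0$ is the initial state of $M$.
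Whenever $M$ in state $s$ replaces $a$ by $b$, enters $s'$ and moves its head by $\delta$, we add, for all $i$ with $1\leq i,\,i+\delta\leq p$, a path
\[
(s,i)\xrightarrow{\;r_i=c_a\;}\bullet\xrightarrow{\;r_i:=c_b\;}(s',i+\delta)
\]
through a new state.
All pairs $(s,i)$ with $s$ accepting are identified with $\qfinal$.

The values of the registers $c_a$ are distinct and never change after the initialization.
Hence $r_1,\ldots,r_p$ encode a unique tape, and the enabled path from $(s,i)$ performs exactly the next move of $M$.
So $\qfinal$ is reachable if and only if $M$ accepts.
The construction takes polynomial time, and one context suffices.

\begin{theorem}\label{thm:hard}
\cbreach\ is \pspace\ hard for every $k\geq1$.
\end{theorem}

\subsection{\pspace\ Upper-bound}

A configuration can be large for two reasons: its buffers can be long and its values can need many bits.
We show how to shrink both without changing whether the distance is finite.

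\subsubsection{Buffer Abstraction}
To \emph{merge} two adjacent entries $u\,v$ of a buffer is to replace them by the single entry $u\cdot v$.
The following lemma holds for any data domain and any set of relations.

\begin{lemma}\label{lem:merge}
Let $\gamma$ be a configuration.
\begin{enumerate}
\item[(a)] If $\gamma'$ is obtained from $\gamma$ by a merge and $\dist(\gamma')<\infty$, then $\dist(\gamma)<\infty$.
\item[(b)] If a buffer of $\gamma$ has $k+2$ entries, then some merge in this buffer yields a configuration $\gamma'$ with $\dist(\gamma')\leq\dist(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma'$ is obtained from $\gamma$ by merging $u\,v$.
By associativity, the two configurations have the same views. They also have the same empty buffers.
So, except for the update that removes $u$ in $\gamma$ or $u\cdot v$ in $\gamma'$, any step from one can be taken from the other, and the results again differ only by this merge.
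We call this moving in \emph{lockstep}.

(a) Take a run from $\gamma'$ to a final configuration and follow it in lockstep from $\gamma$.
If it never removes $u\cdot v$, we are done.
Otherwise, when it does, we remove $u$ and then $v$.
The two configurations are now equal, and we copy the rest of the run.

(b) We may assume that $\dist(\gamma)<\infty$. Let $\pi$ be a shortest run from $\gamma$ to a final configuration.
Let $t$ be the owner of the buffer.
Give each of its $k+2$ entries the number of the context in which $\pi$ removes it, or $k+1$ if $\pi$ never does.
These numbers lie in $\{1,\ldots,k+1\}$, and they are nondecreasing along the buffer because it is FIFO.
Hence two adjacent entries $u\,v$ have the same number.
Merge them to obtain $\gamma'$, and follow $\pi$ in lockstep from $\gamma'$.
If $\pi$ never removes $u$, we are done.

Otherwise, we skip the update that removes $u$.
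For some memory $\mu$ and some sequence $w$ of entries, the two configurations now differ only as follows:
\[
\begin{array}{lll}
\text{in $\pi$:}\qquad & \Mem=\mu\cdot u,\qquad & \Buf(t)=v\;w,\\[2pt]
\text{in our run:}\qquad & \Mem=\mu, & \Buf(t)=(u\cdot v)\;w.
\end{array}
\]
In particular, $t$ has the same view in both.
The run $\pi$ removes $v$ in the current context, so until then only $t$ moves.
It performs no other update, since $v$ is its oldest entry, and no $\arw$, since its buffer is not empty.
The remaining operations inspect only the registers and the view of $t$.
We can therefore copy them, and the displayed relation persists, with writes extending $w$ on both sides.
When $\pi$ removes $v$, we remove $u\cdot v$.
The two configurations are now equal, and we copy the rest of $\pi$.
Our run is no longer than $\pi$.
\qed
\end{proof}

\subsubsection{Domain Abstraction}
Let $\E$ be the real interval $[0,\infty)$ if $\D=\N$, and let $\E=\Reals$ if $\D=\Reals$.
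In both cases $\D\subseteq\E$, and every integer in $\E$ belongs to $\D$.
Let $\weak$ be the program over $\E$ obtained from $\prog$ by \emph{weakening} the gap tests: $\leq_0$ becomes $\leq$, and every other $<_n$ or $\leq_n$ becomes $<$.

Write $\Val(\gamma)$ for the set consisting of $0$ and all values in the registers, buffers and memory of $\gamma$.
A \emph{renaming} is a strictly increasing map $f:V\to\E$ with $f(0)=0$, where $V$ is a finite subset of $\E$ containing $0$.
If $\Val(\gamma)\subseteq V$, then $f(\gamma)$ denotes the result of applying $f$ to every value in $\gamma$.
One example is the renaming $\rank_V$, which sends the $i$-th smallest positive element of $V$ to $i$ and the $i$-th largest negative element to $-i$.

\begin{lemma}\label{lem:rename}
Let $\gamma,\gamma'$ be configurations of $\weak$, and let $f$ be a renaming defined on all their values.
If $\gamma\to\gamma'$ is a step, then so is $f(\gamma)\to f(\gamma')$.
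In any case, $\dist(f(\gamma))=\dist(\gamma)$.
\end{lemma}

\begin{proof}
Extend $f$ to an increasing bijection of $\E$, linearly between consecutive points of $V$ and with slope $1$ outside them.
A step of $\weak$ only copies values, chooses an arbitrary value, or compares values by $=$, $\neq$, $<$ or $\leq$.
So this bijection and its inverse both map steps to steps.
They also preserve final configurations.
\qed
\end{proof}

\begin{lemma}\label{lem:gaps}
A final configuration is reachable in $\prog$ over $\D$ if and only if one is reachable in $\weak$ over $\E$.
\end{lemma}

\begin{proof}
Each test implies its weakening, so every run of $\prog$ is a run of $\weak$.
Conversely, let $\pi$ be a run of $\weak$ from $\initconf$ to a final configuration, and let $V$ be the finite set of its values, including $0$.
Take a positive integer $N$ larger than every gap constant in $\prog$, and let $f(d)=N\,\rank_V(d)$.
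Since $f$ fixes $\initconf$, Lemma~\ref{lem:rename} shows that $f(\pi)$ is again a run of $\weak$ from $\initconf$ to a final configuration.
Its values are integer multiples of $N$ in $\E$, so they belong to $\D$.
Distinct multiples of $N$ differ by more than any gap constant, so on these values each test is equivalent to its weakening.
Hence $f(\pi)$ is a run of $\prog$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
\cbreach\ is \pspace\ complete.
\end{theorem}

\begin{proof}
Hardness is Theorem~\ref{thm:hard}.
For membership, by Lemma~\ref{lem:gaps} it suffices to decide whether $\dist(\initconf)<\infty$ in $\weak$.
Let
\[
m=1+|\R|+|\X|+(k+1)\,|\T|\,|\X|
\qquad\text{and}\qquad
S=\E\cap\{-m,\ldots,m\}.
\]
We run the nondeterministic Algorithm~\ref{alg:reach} on $\weak$. It rejects if no step is available.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE $\gamma\leftarrow\initconf$
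\WHILE{$\gamma$ is not final}
\STATE guess a renaming $f:\Val(\gamma)\to S$ and replace $\gamma$ by $f(\gamma)$\label{line:rename}
\STATE guess a step $\gamma\to\gamma'$ with $\Val(\gamma')\subseteq S$ and replace $\gamma$ by $\gamma'$\label{line:step}
\STATE if a buffer has $k+2$ entries, guess two adjacent ones and merge them\label{line:merge}
\ENDWHILE
\STATE accept
\end{algorithmic}
\caption{Context bounded reachability}\label{alg:reach}
\end{algorithm}

\emph{Space.}
A step adds at most one entry to one buffer.
So at the start of each iteration every buffer has at most $k+1$ entries, and $\gamma$ stores at most $m-1$ values, all in $S$.
The algorithm therefore uses polynomial space.

\emph{Soundness.}
An accepting computation ends in a configuration of distance $0$.
If the distance is finite after one of the lines \ref{line:rename}--\ref{line:merge}, then it was finite before that line.
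This holds for line~\ref{line:rename} by Lemma~\ref{lem:rename}, for line~\ref{line:step} by the definition of distance, and for line~\ref{line:merge} by Lemma~\ref{lem:merge}(a).
Hence $\dist(\initconf)<\infty$.

\emph{Completeness.}
Suppose that an iteration starts with $0<\dist(\gamma)<\infty$, and take a step $\gamma\to\gamma'$ with $\dist(\gamma')=\dist(\gamma)-1$.
A step introduces at most one new value.
So $V=\Val(\gamma)\cup\Val(\gamma')$ has at most $m$ nonzero elements, and $f=\rank_V$ maps $V$ into $S$.
By Lemma~\ref{lem:rename}, the algorithm can rename $\gamma$ to $f(\gamma)$ and step to $f(\gamma')$, whose distance is $\dist(\gamma)-1$.
If a merge is required, Lemma~\ref{lem:merge}(b) provides one that does not increase the distance.
Thus, if $\dist(\initconf)<\infty$, suitable guesses decrease the distance in every iteration, and the algorithm accepts.

The problem is therefore solvable in nondeterministic polynomial space, and so it is in \pspace\ by Savitch's theorem.
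\qed
\end{proof}

\section{Conclusion}

We have reproved the \pspace\ completeness of context bounded reachability under TSO, over both the natural and the real numbers, with atomic operations and all relations in $\Relord$.
The memory model is handled entirely by Lemma~\ref{lem:merge}, which shows that $k+1$ merged entries per buffer are enough.
That lemma makes no assumption about the data, so it can be reused when other relations are added to the programs.

\end{document}
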